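\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\cF{{\mathcal{F}}}

\begin{document}

\title{A short proof of the Ma--West--Yan theorem\\
on disjoint cycles in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\baselineskip 16pt

\begin{abstract}
In 2020, Ma, West, and Yan settled the remaining cases of a conjecture of
Lichiardopol by showing that, for $q\ge5$, minimum outdegree $(q-1)k-1$ forces
$k$ disjoint cycles of length $q$ in a tournament.  We give a short proof that
uses one exchange of cycles and two edge counts.  It shows that minimum
outdegree $\frac{3q+1}{4}(k-1)+q-2$ is already enough, which also answers a
question of those authors.
\end{abstract}

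\section{Introduction}

A \emph{tournament} is an orientation of a finite complete graph.  All paths and
cycles in this paper are directed, a \emph{$q$-cycle} has exactly $q$ vertices,
and cycles are \emph{disjoint} when no two of them share a vertex.

The study of disjoint cycles under outdegree conditions centers on a conjecture
of Bermond and Thomassen.

\begin{conjecture}[\cite{BT}]\label{ConjBT}
Minimum outdegree at least $2k-1$ forces $k$ disjoint cycles in any digraph.
\end{conjecture}

The cases $k=2$ and $k=3$ are due to Thomassen~\cite{Tho} and to Lichiardopol,
P\'or, and Sereni~\cite{LPS}, respectively, and an asymptotic version appears in
a recent preprint of Bang-Jensen, Wang, and Wang~\cite{BWW}.  For tournaments,
Conjecture~\ref{ConjBT} is a theorem of Bang-Jensen, Bessy, and
Thomass\'e~\cite{BBT}.  Lichiardopol proposed a version for tournaments in which
the length of the cycles is prescribed.

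\begin{conjecture}[\cite{Lic}]\label{ConjL}
For $q\ge3$ and $k\ge1$, minimum outdegree at least $(q-1)k-1$ forces $k$
disjoint $q$-cycles in any tournament.
\end{conjecture}

Lichiardopol~\cite{Lic} proved this when the indegrees satisfy the same lower
bound.  The case $q=3$ is the result of~\cite{BBT}.  As reported in~\cite{MWY},
Zhu handled $q=4$, and Wang, Ma, and Yan handled $q\le9$.  Ma, West, and Yan
completed the proof of the conjecture with the following theorem.

\begin{theorem}[\cite{MWY}]\label{ThMWY}
Let $q\ge5$ and $k\ge1$.  A tournament in which every vertex has outdegree at
least $(q-1)k-1$ has $k$ disjoint $q$-cycles.
\end{theorem}

Their proof treats $k\le q$ by a case analysis that lengthens a cycle step by
step.  For $k>q$ it uses induction on a stronger statement, several exchanges
built from matchings, and a quadratic inequality in three parameters.  We know
of no simpler complete proof.\footnote{The preprint~\cite{WY} gives a short
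argument for Conjecture~\ref{ConjL}, but it relies on the assertion (Claim~3.1
there) that the degree hypothesis implies $|V(T)|\ge 2(q-1)k-1+i(T)$, where
$i(T)$ is the largest absolute difference between the outdegree and indegree of
a vertex.  This fails for a regular tournament of outdegree $(q-1)k-1$ with one
added vertex of indegree $0$.}

We prove a stronger result, treating all $k$ at once and without induction.

\begin{theorem}\label{ThMain}
Let $q\ge3$ and $k\ge1$.  A tournament in which every vertex has outdegree at
least $\frac{3q+1}{4}(k-1)+q-2$ has $k$ disjoint $q$-cycles.
\end{theorem}

Regular tournaments with fewer than $qk$ vertices show that the threshold cannot
be lowered below about $qk/2$.  Ma, West, and Yan asked whether $(1-\varepsilon)qk$
suffices for some fixed $\varepsilon>0$ when $q$ is large.
Corollary~\ref{CorEps} gives a positive answer, with $\varepsilon=1/6$ for all
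$q\ge3$.

\section{Structure of the Proof}

We begin with the reduction to Theorem~\ref{ThMain}.

\begin{lemma}\label{LemRed}
Theorem~\ref{ThMWY} follows from Theorem~\ref{ThMain}.
\end{lemma}

\begin{proof}
We have $(q-1)k-1=(q-1)(k-1)+q-2$, and $q-1\ge\frac{3q+1}4$ when $q\ge5$.
\end{proof}

We write $u\to v$ when $uv$ is an edge.  For vertex sets $X$ and $Y$, let
$d^+(X,Y)$ count the edges from $X$ to $Y$; we omit the braces around a single
vertex.  The set $X$ \emph{dominates} $Y$ if $x\to y$ for all $x\in X$ and
$y\in Y$.  The outdegree of $v$ is $d^+(v)$, and $T[X]$ is the subtournament of
$T$ induced by $X$.  When $v$ lies on a specified cycle, $v^+$ is the next vertex
along that cycle.

A tournament is \emph{strong} if each vertex can reach every other by a path.
Every tournament has a \emph{terminal component}, that is, a strong component
that no edge leaves.  Since the average outdegree in an $n$-vertex tournament is
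$(n-1)/2$, some vertex has outdegree at most $(n-1)/2$.  The only other fact we
need is \emph{pancyclicity} (see Moon~\cite{Moon}): for $q\ge3$, a strong
tournament with at least $q$ vertices contains a $q$-cycle.

To prove Theorem~\ref{ThMain}, we take a largest family of disjoint $q$-cycles.
Among the uncovered vertices we find two, $b$ and $c$, that have few uncovered
outneighbors (Lemma~\ref{LemPair}).  They must then dominate many covered
vertices.  Since no cycle of the family can be traded for two
(Lemma~\ref{LemSplit}), it follows that many covered vertices also have few
uncovered outneighbors.  The average outdegree of these vertices is too small.

Trading one cycle for two by means of uncovered vertices is an idea used
in~\cite{Lic,BBT,MWY}, and the last two papers also finish by counting the edges
that leave a set of covered vertices.  Our exchange differs in that it keeps the
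whole old cycle, cut into two paths, and so needs few uncovered vertices.  This
is what lets one count handle both small and large $k$.  Testing a vertex $v$ by
the edges at $v^+$ is a standard device from the theory of Hamiltonian cycles, as
in the proof of Ore's Theorem~\cite{Ore}.

\section{Two Lemmas on Tournaments}

Throughout this section, $q\ge3$.

\begin{lemma}\label{LemPair}
If $R$ is a tournament with at least two vertices and no $q$-cycle, then $R$ has
distinct vertices $b$ and $c$ such that, with $A=V(R)-\{b,c\}$,
\begin{equation}\label{EqPair}
d^+(b,A)\le\frac{q-2}2\qquad\text{and}\qquad d^+(c,A)\le\frac{q-3}2.
\end{equation}
\end{lemma}

\begin{proof}
By pancyclicity, every strong subtournament of $R$ has at most $q-1$ vertices.
Let $K$ be the terminal component of $R$.  If $K$ has more than one vertex, then
choose $b$ of least outdegree in $K$ and $c$ of least outdegree in $K-b$.  These
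tournaments have at most $q-1$ and $q-2$ vertices, respectively, and no edge
leaves $K$, so \eqref{EqPair} holds.  Otherwise, let $c$ be the only vertex of
$K$, so $d^+(c,A)=0$, and choose $b$ of least outdegree in the terminal component
of $R-c$.
\end{proof}

\begin{lemma}\label{LemSplit}
In a tournament $T$, let $C$ be a $q$-cycle, let $b$ and $c$ be distinct vertices
outside $C$, and let $A\subseteq V(T)-(V(C)\cup\{b,c\})$ satisfy \eqref{EqPair}.
Let $u$ and $v$ be distinct vertices of $C$, each having at least $3(q-2)/2$
outneighbors in $A$.  If $\{b,c\}$ dominates $\{u^+,v^+\}$, then
$T[V(C)\cup A\cup\{b,c\}]$ contains two disjoint $q$-cycles.
\end{lemma}

\begin{proof}
Deleting the edges $uu^+$ and $vv^+$ cuts $C$ into a path $P$ from $v^+$ to $u$
and a path $Q$ from $u^+$ to $v$ (a path may be a single vertex).  Let
$i=|V(P)|$.  By symmetry between $u$ and $v$, we may assume
$i\le\lfloor q/2\rfloor$, so $1\le i\le q-2$.

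By \eqref{EqPair}, at least $\frac{3(q-2)}2-\frac{q-2}2=q-2$ vertices $y\in A$
satisfy $u\to y\to b$.  Let $Y$ consist of $q-1-i$ of them.  Similarly, the
number of vertices $z\in A$ with $v\to z\to c$ is at least
$\frac{3(q-2)}2-\frac{q-3}2=q-\frac32$ and hence at least $q-1$.  Let $Z$ consist
of $i$ of them that are not in $Y$.  Both $Y$ and $Z$ are nonempty.

For each $y\in Y$, following $P$ and then $u\to y\to b\to v^+$ gives a cycle.
Hence $V(P)\cup Y\cup\{b\}$ induces a strong tournament, with $q$ vertices.  For
each $z\in Z$, following $Q$ and then $v\to z\to c\to u^+$ gives a cycle.  Hence
$V(Q)\cup Z\cup\{c\}$ induces a strong tournament, with $q+1$ vertices.  These
two tournaments are disjoint, and each contains a $q$-cycle by pancyclicity.
\end{proof}

\section{The Counting Argument}

\begin{proof}[\bf Proof of Theorem~\ref{ThMain}]
Let $T$ satisfy the hypothesis, let $\cF$ be a largest family of disjoint
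$q$-cycles in $T$, and let $m=|\cF|$.  Suppose that $m\le k-1$.  Every vertex
then has outdegree at least $d$, where
\[
d=\frac{3q+1}4\,m+q-2.
\]
Let $W$ be the set of the $qm$ vertices covered by $\cF$.  For $w\in W$, we take
$w^+$ along the cycle of $\cF$ containing $w$.  The tournament $T-W$ has no
$q$-cycle, and it has at least two vertices, since $|V(T)|\ge2d+1\ge qm+3$.
Apply Lemma~\ref{LemPair} to $T-W$ to obtain $b$, $c$, and $A$.

We first count the edges with tail $b$ or $c$.  Let $e=d^+(W,\{b,c\})$.  There
are $2qm-e$ edges from $\{b,c\}$ to $W$, and one edge joins $b$ and $c$.  By
\eqref{EqPair}, the integer $d^+(\{b,c\},A)$ is at most $q-\frac52$ and hence at
most $q-3$.  Thus $2d\le(2qm-e)+1+(q-3)$, which simplifies to
\begin{equation}\label{EqE}
e\le\frac{q-1}2\,m-(q-2).
\end{equation}

Let $X=\{w\in W\colon d^+(w,A)<3(q-2)/2\}$, and let $x=|X|$.  Since
$w\mapsto w^+$ is a permutation of $W$, at least $qm-e$ vertices $w\in W$ are
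such that $\{b,c\}$ dominates $w^+$.  On each cycle of $\cF$, at most one of
these vertices lies outside $X$; otherwise Lemma~\ref{LemSplit} replaces that
cycle with two, enlarging $\cF$.  Hence $x\ge qm-e-m$, and \eqref{EqE} yields
\begin{equation}\label{EqX}
x\ge\frac{q-1}2\,m+(q-2)>e.
\end{equation}
In particular, $X$ is nonempty.

Now we count the edges with tail in $X$.  Exactly $\binom x2$ have head in $X$,
at most $x(qm-x)$ have head in $W-X$, and at most $e$ have head in $\{b,c\}$.
Each $w\in X$ satisfies $2d^+(w,A)<3q-6$, so it has at most $(3q-7)/2$
outneighbors in $A$.  Therefore
\[
xd\le\binom x2+x(qm-x)+e+x\,\frac{3q-7}2.
\]
Dividing by $x$ and using both inequalities in \eqref{EqX}, we obtain
\[
d<qm-\frac x2+\frac{3(q-2)}2
\le qm-\frac{q-1}4\,m+(q-2)=d.
\]
This contradiction shows that $m\ge k$.
\end{proof}

By Lemma~\ref{LemRed}, Theorem~\ref{ThMWY} is now proved.  The answer to the
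question from~\cite{MWY} follows quickly.

\begin{corollary}\label{CorEps}
Let $q\ge3$ and $k\ge1$.  A tournament in which every vertex has outdegree at
least $5qk/6$ has $k$ disjoint $q$-cycles.
\end{corollary}

\begin{proof}
For $k\ge3$, Theorem~\ref{ThMain} applies, because
\[
\frac{5qk}6-\left[\frac{3q+1}4(k-1)+q-2\right]=\frac{(q-3)(k-3)+18}{12}>0.
\]
For $k\le2$, suppose that a largest family of disjoint $q$-cycles has at most
$k-1$ members.  The tournament has more than $qk$ vertices, so
Lemma~\ref{LemPair} applies to the uncovered ones.  The resulting vertex $c$
satisfies $d^+(c)\le q(k-1)+1+\frac{q-3}2<q(k-\frac12)<\frac{5qk}6$, a
contradiction.
\end{proof}

The bound in Theorem~\ref{ThMain} equals the bound in Conjecture~\ref{ConjL} when
$q=5$, and it is smaller when $q\ge6$ and $k\ge2$.  For $q=3$ and $q=4$ it is
$(5k-3)/2$ and $(13k-5)/4$, respectively.  Thus our argument does not recover
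these two cases of the conjecture, which lie outside Theorem~\ref{ThMWY} and
rest on the earlier work mentioned in the introduction.

\end{document}
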